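# Socles of co-standard modules for quantum affine $\mathfrak{sl}_{n+1}$ in arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brito and Chari proved that the socle of the co-standard module of a multisegment $\mathbf s$ is the simple module of the Zelevinsky dual $\mathbf s^\dagger$, provided the rank $n$ is at least the length of the support of $\mathbf s$. We prove a version with no hypothesis on $n$: a truncated Mœglin–Waldspurger algorithm always produces a simple submodule. We also find the exact range of $n$ in which their socle formula holds. For snakes, we show that outside this range the socle has at least $n+1$ summands. For sufficiently overlapping snakes we determine it completely, in terms of standard Young tableaux. Finally, we weaken the hypothesis in their formula for the involution $\Phi$ to one that is necessary and sufficient for snakes.

## 1. Introduction

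### 1.1. Notation

We follow [BC]. Let $q\in\mathbb C^\times$ not be a root of unity, let $n\ge1$, and put $N=n+1$. Let $U_n$ be the quantum loop algebra of $\mathfrak{sl}_N$.

A *segment* is an interval $[a,b]$ with integers $a<b$. It has *length* $b-a$ and *end* $b$. A *multisegment* is a finite formal sum of segments; terms $[a,a]$ are dropped. For a multisegment $\mathbf s$:

- $|\mathbf s|$ is the total length, and $\ell(\mathbf s)$ is the largest length of a segment;
- $n(\mathbf s)$ is the largest end minus the smallest left endpoint;
- the *content* is the function $j\mapsto\#\{[a,b]\in\mathbf s:a<j\le b\}$.

A *snake* is a multisegment $\sum_{i=1}^r[a_i,b_i]$ with $a_1<\dots<a_r$ and $b_1<\dots<b_r$. We always index snakes in this way. We write $\mathbf s\le\mathbf t$ if $\mathbf t$ is obtained from $\mathbf s$ by a sequence of moves
$$[a,b]+[a',b']\longmapsto[a,b']+[a',b]\qquad(a<a'\le b<b').$$

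If $\ell(\mathbf s)\le N$, let $V_n(\mathbf s)$ be the simple module with highest $\ell$-weight $\prod_{[a,b]\in\mathbf s}Y_{b-a,q^{a+b}}$, where segments of length $N$ contribute $1$. If $\ell(\mathbf s)>N$, put $V_n(\mathbf s)=0$. A nonzero module $V_n(\mathbf s)$, together with the content of $\mathbf s$, determines $\mathbf s$.

Let $S_n[a,b]=V_n([a,a+1]+\dots+[b-1,b])$, a Kirillov–Reshetikhin module. The *co-standard module* is
$$M_n(\mathbf s)=\bigotimes_{[a,b]\in\mathbf s}S_n[a,b],$$
with the ends weakly decreasing from left to right. Factors with equal ends commute. Unlike [BC], we do not need to assume $\ell(\mathbf s)\le n$.

One *step* of the Mœglin–Waldspurger algorithm [MW] is as follows. Let $b$ be the largest end. Choose $[c_1,b]\in\mathbf s$ with $c_1$ maximal. Given $c_j$, choose $[c_{j+1},b-j]\in\mathbf s$ with $c_{j+1}<c_j$ maximal, and continue as long as possible. If the resulting chain has $k$ terms, output $[b-k,b]$ and lower the end of each chosen segment by one. Repeating until nothing remains, the sum of the outputs is the *Zelevinsky dual* $\mathbf s^\dagger$.

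### 1.2. Previous results

Let $\Phi$ be the involution of the Grothendieck ring of these modules defined by $\Phi[V_n([a,b])]=[S_n[a,b]]$ for $b-a\le n$. Brito and Chari [BC, Theorem 1] proved that, **if $n\ge n(\mathbf s)$**, then
$$\operatorname{soc}M_n(\mathbf s)\cong V_n(\mathbf s^\dagger),\tag{1}$$
$$\Phi[V_n(\mathbf s)]=[V_n(\mathbf s^\dagger)].\tag{2}$$
This is the best result on these formulas that I know of. For $n\ge|\mathbf s|$ they can also be transported from affine Hecke algebras by [CP1].

Two related results hold in every rank. Schur–Weyl duality sends simple modules to simple modules or zero [Ar, KKK]. Socles of Weyl modules are described in [BC2]; this covers $M_n(\mathbf s)$ when all segments have length one.

### 1.3. New results

Define the *truncated dual* $\mathbf s^\ddagger$, which depends on $n$, by the same algorithm with one change: **stop a chain as soon as it has $N$ terms**. Then $\mathbf s^\ddagger$ has the content of $\mathbf s$, and $V_n(\mathbf s^\ddagger)$ is never zero.

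Define the *width*
$$w(\mathbf s)=\max\Big\{k:\ \mathbf s\text{ contains a snake }\sum_{i=1}^k[a_i,b_i]\text{ with }a_k-b_1\le k-2\Big\},$$
with $w(\emptyset)=0$. The width is at most the number of distinct ends, which is at most $n(\mathbf s)$.

**Theorem 1.** *Let $n\ge1$ and let $\mathbf s$ be any multisegment.*

*(a) $V_n(\mathbf s^\ddagger)$ embeds in $M_n(\mathbf s)$.*

*(b) Formula (1) holds if and only if $w(\mathbf s)\le n+1$. In that case $\mathbf s^\ddagger=\mathbf s^\dagger$.*

*(c) Every simple submodule of $M_n(\mathbf s)$ is isomorphic to $V_n(\mathbf v)$ for some $\mathbf v\le\mathbf s^\dagger$.*

For example, take $\mathbf s=[0,2]+[2,4]+\dots+[2r-2,2r]$. Then (1) holds for every $n$, whereas [BC] requires $n\ge2r$.

For an example beyond the range in (b), take $n=2$ and $\mathbf s=[0,2]+[1,3]+[2,4]+[3,5]$. Then $\mathbf s^\dagger=[0,4]+[1,5]$ labels no simple $U_2$-module. But $\mathbf s^\ddagger=[2,5]+[1,4]+[1,2]+[0,1]$ gives the submodule $S_2[0,2]$.

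For a snake $\mathbf s$ with $r$ segments and $y\in\mathfrak S_r$, put $\mathbf s_y=\sum_i[a_i,b_{y(i)}]$. This is defined when $a_i\le b_{y(i)}$ for all $i$. Let $\operatorname{sh}(y)$ be the Robinson–Schensted shape of $y$, whose first row is the length of a longest increasing subsequence.

**Theorem 2.** *Let $\mathbf s=\sum_{i=1}^r[a_i,b_i]$ be a snake.*

*(a) $M_n(\mathbf s)$ has simple socle if and only if $w(\mathbf s)\le n+1$. Otherwise its socle has length at least $n+1$.*

*(b) Suppose $r\ge N$ and $a_r-b_1\le n$. Write $r=pN+t$ with $0\le t<N$, and let $\kappa=(N^p,t)$. Then*
$$\operatorname{soc}M_n(\mathbf s)\cong\bigoplus_{\substack{\sigma\in\mathfrak S_r,\ \sigma^2=1\\ \operatorname{sh}(\sigma)=\kappa}}V_n\big((\mathbf s_\sigma)^\dagger\big).$$
*All these summands are defined, nonzero and pairwise non-isomorphic. Their number is the number of standard Young tableaux of shape $\kappa$.*

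For $n=1$ this number is the Catalan number $C_{\lceil r/2\rceil}$. For $r=n+2$ it is $n+1$, so the bound in (a) is attained.

Let $Z(\mathbf s)\in\mathbb Z[e_{a,b}:a<b]$ be the polynomial expressing a simple class in terms of fundamental classes in large rank (see §2). Let $\nu(\mathbf s)$ be the largest $b-a$ such that $e_{a,b}$ occurs in $Z(\mathbf s)$. Then $\nu(\mathbf s)\le n(\mathbf s)$. The *support* of $\mathbf s$ is the union of its segments, viewed as real intervals.

**Theorem 3.** *(a) Formula (2) holds whenever $n\ge\nu(\mathbf s)$. There are multisegments with connected support, $\nu(\mathbf s)=3$ and $n(\mathbf s)$ arbitrarily large.*

*(b) If $\mathbf s$ is a snake with $\ell(\mathbf s)\le n$, then (2) holds if and only if $n\ge\nu(\mathbf s)$. For a snake, $\nu(\mathbf s)$ is the largest length of a connected component of the support.*

Thus (1) and (2) have different ranges of validity.

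The main work is in Theorems 1(a) and 2(b). Parts (b) and (c) of Theorem 1 follow quickly from a lifting lemma for submodules. For general $\mathbf s$ with $w(\mathbf s)>n+1$ we do not determine the whole socle, and we prove the converse of Theorem 3(a) only for snakes.

## 2. Facts in large rank

Given $\mathbf s$, choose $m\ge\max(N,|\mathbf s|,n(\mathbf s))$. Every auxiliary multisegment below has content bounded by that of $\mathbf s$. For $d\le m$, let $\mathcal P_d$ be the category of finite-dimensional type 1 $U_m$-modules whose weights occur in $(\mathbb C^{m+1})^{\otimes d}$. We use the following known results.

**(S1)** [Ch; Ze; BC2, §3.2] Let $W_m(\mathbf t)=\bigotimes_{[a,b]\in\mathbf t}V_m([a,b])$, with weakly decreasing ends. This is the universal finite-dimensional $\ell$-highest weight module with head $V_m(\mathbf t)$. Its composition factors are the $V_m(\mathbf x)$ with $\mathbf x\ge\mathbf t$, and $V_m(\mathbf t)$ occurs once.

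**(S2)** [Ch; BC, Theorem 1] The module $M_m(\mathbf t)$ is $\ell$-highest weight and has simple socle $V_m(\mathbf t^\dagger)$. Its composition factors are labelled by multisegments with the content of $\mathbf t$.

**(S3)** [CP1] The category $\mathcal P_d$ is equivalent to the category of finite-dimensional modules over the affine Hecke algebra of $GL_d$. Tensor products correspond to induction products, and $V_m(\mathbf t)$ corresponds to Zelevinsky's simple module $Z(\mathbf t)$.

**(S4)** [Ze; MW; BC] The classes $Z(\mathbf t)$ form a basis of $\mathcal R=\mathbb Z[e_{a,b}]$, where $e_{a,b}=Z([a,b])$. The map $D:Z(\mathbf t)\mapsto Z(\mathbf t^\dagger)$ is a ring involution. Jacquet restriction gives a ring homomorphism
$$\delta:\mathcal R\to\mathcal R\otimes\mathcal R,\qquad \delta(e_{a,b})=\sum_{a\le c\le b}e_{a,c}\otimes e_{c,b},\qquad e_{a,a}=1.$$
It sends classes of modules to classes of modules.

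The first lemma is a simple case of the description of $\mathbf s^\dagger$ in [KZ]. We include a proof.

**Lemma 4.** *$\ell(\mathbf s^\dagger)=w(\mathbf s)$.*

*Proof.* Take a graded vector space with basis $v_{\Delta,i}$ of degree $i$, for $\Delta=[a,b]\in\mathbf s$ and $a<i\le b$. Let $Xv_{\Delta,i}=v_{\Delta,i+1}$, where undefined vectors are zero. By [MW], $\mathbf s^\dagger$ is the graded Jordan type of a generic operator $Y$ of degree $-1$ commuting with $X$.

The space of such operators has a basis consisting of the maps $v_{\Delta,i}\mapsto v_{\Delta',i-1}$, one for each pair $\Delta=[a,b]$, $\Delta'=[a',b']$ with $a'<a\le b'<b$. These maps have nonnegative matrices. So $Y^{k-1}\ne0$ exactly when some product of $k-1$ of them is nonzero.

This happens exactly when $\mathbf s$ contains a snake $\sum_{j=1}^k[a_j,b_j]$ and there is an integer $i$ with
$$a_j<i+j\le b_j\qquad(1\le j\le k).$$
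(These inequalities imply $a_{j+1}\le b_j$.) Both $a_j-j$ and $b_j-j$ are weakly increasing. Hence $i$ exists exactly when $a_k-k<b_1-1$. ∎

**Lemma 5.** *Suppose all segments of $\mathbf p$ end at $b$, and all segments of $\mathbf u'$ and $\mathbf v'$ end before $b$. If $V_m(\mathbf p+\mathbf v')$ is a composition factor of $V_m(\mathbf p)\otimes V_m(\mathbf u')$, then $\mathbf v'=\mathbf u'$.*

*Proof.* Let $\delta_{\mathbf p}$ be the component of $\delta$ whose first factor has the content of $\mathbf p$. We have $Z(\mathbf p)=\prod_{[a,b]\in\mathbf p}e_{a,b}$. To obtain the required content at $b$, every segment of $\mathbf p$ must go entirely into the first factor. Therefore
$$\delta_{\mathbf p}\big(Z(\mathbf p)Z(\mathbf x)\big)=Z(\mathbf p)\otimes Z(\mathbf x)\qquad(\mathbf x=\mathbf u',\mathbf v').$$

In Zelevinsky's conventions $Z(\mathbf p+\mathbf v')$ embeds in $Z(\mathbf p)\times Z(\mathbf v')$. By Frobenius reciprocity, $\delta_{\mathbf p}Z(\mathbf p+\mathbf v')\ne0$. By positivity, this class equals both $Z(\mathbf p)\otimes Z(\mathbf v')$ and $Z(\mathbf p)\otimes Z(\mathbf u')$. ∎

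## 3. Lowering the rank

Let $x^\pm_{i,k},h_{i,k},K_i^{\pm1}$ be the Drinfeld generators of $U_m$, and let $U_m=U_m^-U_m^0U_m^+$ be the corresponding triangular decomposition. The generators with $i\le n$ give a homomorphism $U_n\to U_m$.

Each weight of $X\in\mathcal P_d$ is uniquely $\sum c_i\varepsilon_i$ with $c_i\ge0$ and $\sum c_i=d$. Let $\tau X$ be the sum of the weight spaces with $c_i=0$ for all $i>N$. This defines an exact functor to $U_n$-modules.

For $j>n$, the operators $x^+_{j,k}$ kill $\tau X$. A monomial in the $x^-_{i,k}$ involving an index $i>n$ sends $\tau X$ into the other weight spaces. In particular, if $X$ is generated by an $\ell$-highest weight vector $v\in\tau X$, then $\tau X=U_nv$.

We have isomorphisms of $U_n$-modules
$$\tau(X\otimes Y)\cong\tau X\otimes\tau Y,\qquad \tau V_m(\mathbf t)\cong V_n(\mathbf t).\tag{3}$$

The first is the argument of [CP2, Lemma 2.1, Proposition 2.2]. The underlying spaces agree. On generators of $U_n$, the two coproducts differ by terms whose tensor factors have weights outside the root lattice of $\mathfrak{sl}_N$. Such terms contribute nothing to an endomorphism of $\tau X\otimes\tau Y$.

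The second is [CP2, Lemma 2.3] when $\ell(\mathbf t)\le N$: the highest weight vector of a simple module generates a simple module over a diagram subalgebra. When $\ell(\mathbf t)>N$, the highest weight has $\sum_{i>N}c_i>0$. The same then holds for every weight, so both sides vanish.

It follows that $M_n(\mathbf s)=\tau M_m(\mathbf s)$, and that this module is generated over $U_n$ by its highest weight vector.

**Lemma 6 (lifting).** *Let $A\subseteq M_n(\mathbf s)$ be a $U_n$-submodule, and put $\hat A=U_mA\subseteq M_m(\mathbf s)$. Then $\tau\hat A=A$. If $A$ is simple, then $\hat A$ is a quotient of $W_m(\mathbf v)$ for some $\mathbf v$ with the content of $\mathbf s$, and $A\cong V_n(\mathbf v)$.*

*Proof.* We first show that $A$ is stable under $U_m^0$. It is stable under all $K_j$, because on $\tau M_m(\mathbf s)$ the $\mathfrak{sl}_N$-weight determines the full weight.

Let $(C_{il})$ be the Cartan matrix. Then
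$$[h_{i,k},x^\pm_{l,s}]=\pm\tfrac1k[kC_{il}]_q\,x^\pm_{l,k+s}.$$
For $k\ne0$, the matrix $([kC_{il}]_q)_{i,l\le n}$ has determinant $[k]_q^n[n+1]_{q^k}\ne0$. So for each $j>n$ there is an element
$$z=h_{j,k}-\sum_{i\le n}\alpha_ih_{i,k}$$
commuting with $U_n$. It acts by a scalar on the highest weight vector, hence by that scalar on all of $M_n(\mathbf s)$. Thus $h_{j,k}A\subseteq A$.

The space $A$ is also stable under $U_m^+$. Hence $\hat A=U_m^-A$, and $\tau\hat A=U_n^-A=A$.

Suppose $A$ is simple. Its top weight space is a line, stable under $U_m^0$ and killed by every $x^+_{i,k}$. So $\hat A$ is $\ell$-highest weight. Its head $V_m(\mathbf v)$ is a composition factor of $M_m(\mathbf s)$, and (S1), (S2) apply. The surjection $A\to\tau V_m(\mathbf v)$ is nonzero on the top line, so it is an isomorphism. ∎

**Proof of Theorem 1(b),(c).** Let $A$ be a simple submodule, with $\mathbf v$ as in Lemma 6. By (S2), $\hat A$ contains the socle $V_m(\mathbf s^\dagger)$. By (S1), $\mathbf v\le\mathbf s^\dagger$. This proves (c).

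Applying $\tau$ shows that every simple submodule contains the fixed submodule $\tau\operatorname{soc}M_m(\mathbf s)\cong V_n(\mathbf s^\dagger)$. By Lemma 4, this submodule is nonzero exactly when $w(\mathbf s)\le N$. In that case it is the socle, and no chain in the algorithm has more than $N$ terms. Otherwise (1) fails, because its right side is zero. ∎

## 4. The truncated algorithm

We now prove Theorem 1(a). The idea is to slide a window of $N$ consecutive ends down the multisegment. The segments ending in one window have width at most $N$, so Theorem 1(b) applies to them.

Write $\mathbf s_{>c}$, $\mathbf s_{=c}$, and so on, for the parts of $\mathbf s$ whose ends satisfy the indicated condition.

Let $b$ be an integer at least as large as every end of $\mathbf s$. For $j\ge1$, let $\gamma_j(\mathbf x)$ be the number of segments of $\mathbf x$ containing $[b-j,b]$. A move replaces two segments by their union and intersection, so
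$$\mathbf x\le\mathbf x'\quad\Longrightarrow\quad\gamma_j(\mathbf x)\le\gamma_j(\mathbf x').\tag{4}$$

Let $k\ge0$ be the number of segments of $\mathbf s$ ending at $b$. Apply $k$ ordinary steps to $\mathbf s_{>b-N}$. Call the total output $\mathbf p$ and the remainder $\mathbf t$. Each step lowers the number of segments ending at $b$ by one. Thus all segments of $\mathbf p$ end at $b$, all ends of $\mathbf t$ lie between $b-N$ and $b-1$, and
$$(\mathbf s_{>b-N})^\dagger=\mathbf p+\mathbf t^\dagger.\tag{5}$$

**Lemma 7.** *Put $\mathbf s'=\mathbf t+\mathbf s_{\le b-N}$. Then $\mathbf s^\ddagger=\mathbf p+(\mathbf s')^\ddagger$, and $\gamma_j(\mathbf p)=\gamma_j(\mathbf s^\dagger)$ for $1\le j\le N$.*

*Proof.* Compare the first $k$ steps of three processes: the ordinary algorithm on $\mathbf s$, the truncated algorithm on $\mathbf s$, and the ordinary algorithm on $\mathbf s_{>b-N}$.

The first $N$ terms of a chain starting at $b$, and whether it stops earlier, depend only on the current segments with end $>b-N$. These data also determine the segments with end $>b-N$ after the step. By induction, the three processes choose the same chains up to the $N$-th term.

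In the third process no chain has more than $N$ terms, by Lemma 4. So the second and third processes choose identical chains, which gives the first assertion. If the first process outputs lengths $l_1,\dots,l_k$, then $\mathbf p$ has lengths $\min(l_i,N)$. This gives the second assertion. ∎

We need a standard consequence of rigidity, of the kind used in [KKKO].

**Lemma 8.** *Let $f:A\to B\otimes C$ and $g:P\otimes B\to Q$ be nonzero maps of finite-dimensional $U_n$-modules, with $B$ simple. Then $(g\otimes1)(1\otimes f)\ne0$.*

*Proof.* With the appropriate left and right duals, $f$ and $g$ are adjoint to nonzero maps $A\otimes C^\vee\to B$ and $B\to P^\vee\otimes Q$. The first is surjective and the second is injective. Their composite is therefore nonzero, and it is adjoint to the map in question. ∎

**Proposition 9.** *If all ends of $\mathbf s$ are at most $b$, there is an embedding*
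$$V_n(\mathbf s^\ddagger)\hookrightarrow V_n\big((\mathbf s_{>b-N})^\dagger\big)\otimes M_n(\mathbf s_{\le b-N}).\tag{6}$$

By Theorem 1(b), the right side is a submodule of $M_n(\mathbf s_{>b-N})\otimes M_n(\mathbf s_{\le b-N})=M_n(\mathbf s)$. So the proposition implies Theorem 1(a).

*Proof.* Fix a lower bound $a_0$ for the left endpoints, and induct on $b\ge a_0$. For $b=a_0$ the multisegment is empty. For the inductive step, keep the notation above and put
$$\mathbf u'=(\mathbf s')^\ddagger,\qquad\mathbf u=\mathbf p+\mathbf u'=\mathbf s^\ddagger.$$

*Step 1: moving the window.* The inductive hypothesis for $\mathbf s'$ and $b-1$ gives
$$V_n(\mathbf u')\hookrightarrow V_n\big((\mathbf t+\mathbf s_{=b-N})^\dagger\big)\otimes M_n(\mathbf s_{<b-N}).$$
Both $\mathbf t$ and $\mathbf t+\mathbf s_{=b-N}$ have at most $N$ distinct ends. By Theorem 1(b), the first factor on the right is the simple socle of $M_n(\mathbf t)\otimes M_n(\mathbf s_{=b-N})$. It is therefore contained in the nonzero submodule $V_n(\mathbf t^\dagger)\otimes M_n(\mathbf s_{=b-N})$. We obtain
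$$f:V_n(\mathbf u')\hookrightarrow V_n(\mathbf t^\dagger)\otimes M_n(\mathbf s_{\le b-N}).$$

*Step 2: a nonzero map.* All ends of $\mathbf t^\dagger$ are less than $b$. So $V_m(\mathbf p)\otimes V_m(\mathbf t^\dagger)$ is a quotient of $W_m(\mathbf p+\mathbf t^\dagger)$, and it surjects onto $V_m(\mathbf p+\mathbf t^\dagger)$. Applying $\tau$ and using (5), we get a nonzero map
$$g:V_n(\mathbf p)\otimes V_n(\mathbf t^\dagger)\to V_n\big((\mathbf s_{>b-N})^\dagger\big).$$
Lemma 8 now gives a nonzero map from $E=V_n(\mathbf p)\otimes V_n(\mathbf u')$ to the right side of (6). Call its image $J$.

The module $V_m(\mathbf p)\otimes V_m(\mathbf u')$ is a quotient of $W_m(\mathbf u)$, and $\ell(\mathbf u)\le N$. Hence $E$ and $J$ are $\ell$-highest weight modules with head $V_n(\mathbf u)$.

*Step 3: the image is simple.* Let $A$ be a simple submodule of $J\subseteq M_n(\mathbf s)$. By Theorem 1(c), $A\cong V_n(\mathbf v)$ with $\ell(\mathbf v)\le N$ and $\mathbf v\le\mathbf s^\dagger$.

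The module $A$ is also a composition factor of $E$. By (3) and equality of contents, $V_m(\mathbf v)$ is a composition factor of $V_m(\mathbf p)\otimes V_m(\mathbf u')$. Thus
$$\mathbf u\le\mathbf v\le\mathbf s^\dagger.$$
By (4) and Lemma 7, $\gamma_j(\mathbf v)=\gamma_j(\mathbf p)$ for $j\le N$. Both sides vanish for $j>N$. Hence $\mathbf v_{=b}=\mathbf p$, and Lemma 5 gives $\mathbf v=\mathbf u$.

So $A$ contains the one-dimensional top weight space of $J$, which generates $J$. Therefore $J=A\cong V_n(\mathbf s^\ddagger)$. ∎

## 5. Snakes

### 5.1. Proof of Theorem 2(a)

By Theorem 1(b), we may assume $w(\mathbf s)>N$. Then some $N+1$ segments of $\mathbf s$ form a snake of width $N+1$. Keep the first of them and replace the others by its next $N$ successors in $\mathbf s$. This preserves the defining inequality. We obtain consecutive segments $\mathbf c=\Delta_0+\dots+\Delta_N$ with $w(\mathbf c)=N+1$.

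Since $M_n(\mathbf s)=X\otimes M_n(\mathbf c)\otimes Y$ with $X,Y\ne0$, it suffices to find a direct sum of $N$ nonzero submodules in $M_n(\mathbf c)$.

For $1\le i\le N$, let $B_i\subseteq M_m(\mathbf c)$ be obtained by replacing $S_m\Delta_i\otimes S_m\Delta_{i-1}$ with its socle. Lapid and Mínguez [LM, Theorem 1(i)] proved that the maximal submodule of the standard module of a snake is the sum of the kernels of the adjacent intertwining operators. Dualizing and using (S3) gives
$$\bigcap_{i=1}^NB_i=V_m(\mathbf c^\dagger).$$
By Lemma 4, $\bigcap_i\tau B_i=0$. Put
$$A_i=\operatorname{soc}M_m(\Delta_i+\dots+\Delta_N)\otimes\operatorname{soc}M_m(\Delta_0+\dots+\Delta_{i-1}).$$
Both socles are simple, so $A_i\subseteq B_j$ for $j\ne i$. Each factor involves at most $N$ segments, so $\tau A_i\ne0$. Finally,
$$\tau A_i\cap\sum_{j\ne i}\tau A_j\subseteq\bigcap_j\tau B_j=0.$$
Thus the sum of the $\tau A_i$ is direct. ∎

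The snake hypothesis cannot be dropped. For $n=1$, the multisegment $[0,1]+2[1,2]+[2,3]$ has width $3$, but its co-standard module has simple socle by [BC2, Theorem 2].

### 5.2. Combinatorial preparation

For the rest of §5, assume the hypotheses of Theorem 2(b). Let $G$ be the set of $y\in\mathfrak S_r$ for which $\mathbf s_y$ is defined. With $\trianglelefteq$ denoting dominance order, let
$$T=\{y:\operatorname{sh}(y)_1\le N\}=\{y:\operatorname{sh}(y)\trianglelefteq\kappa\}.$$
The multisegments $\mathbf s_y$, for $y\in G$, are distinct and have the same content.

**Lemma 10.** *(i) For $y\in G$, we have $V_n(\mathbf s_y^\dagger)\ne0$ if and only if $y\in T$.*

*(ii) Every involution of shape $\kappa$ lies in $G$.*

*Proof.* (i) A snake in $\mathbf s_y$ gives an increasing subsequence of $y$. So $y\in T$ implies $w(\mathbf s_y)\le N$.

Conversely, suppose $y$ increases on $i_0<\dots<i_N$. Then $a_{i_N}-b_{y(i_0)}\le a_r-b_1\le N-1$. Moreover
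$$b_{y(i_j)}-a_{i_j}\ge(b_{y(i_0)}+j)-(a_{i_N}-N+j)\ge1,$$
so none of these segments is dropped. Thus $w(\mathbf s_y)>N$. Now apply Lemma 4.

(ii) Let $\sigma$ be such an involution. We claim that $i-\sigma(i)\le r-N$ for all $i$. Suppose instead that $j=\sigma(i)$ satisfies $i-j>r-N$. Then $j<N$.

By Greene's theorem [Gr], $\sigma$ has $p$ disjoint increasing subsequences of length $N$. Their $j$-th terms are points $(x,\sigma(x))$ whose coordinates are at least $j$ and at most $r-N+j<i$. Neither coordinate equals $j$, because $\sigma$ exchanges $i$ and $j$.

No two of these $p$ points form an increasing pair, since splicing would give an increasing subsequence of length $N+1$. Together with $(j,i)$ and $(i,j)$, they therefore form a decreasing subsequence of length $p+2$. This is impossible, because $\kappa$ has at most $p+1$ rows.

The claim gives
$$b_{\sigma(i)}-a_i\ge b_1-a_r+r-1-(i-\sigma(i))\ge0.\qquad∎$$

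### 5.3. Cells and primitive ideals

Let $\mathfrak g=\mathfrak{gl}_r$, with the Borel subalgebra for which increasing sequences are dominant. We label highest weight modules by their $\rho$-shifted highest weights. Let $\mathsf M$ be the Verma module labelled by $(a_1,\dots,a_r)$. Let $L(y)$ be the simple module labelled by $(a_{y^{-1}(1)},\dots,a_{y^{-1}(r)})$. Put
$$\mathcal U=U(\mathfrak g)/\operatorname{Ann}\mathsf M,\qquad I_y=\operatorname{Ann}_{\mathcal U}L(y).$$

Let $\le_L$ and $\le_{LR}$ be the Kazhdan–Lusztig preorders, normalized so that the identity is minimal. We use these classical facts.

**(P1)** [BG, Ja] The map $I\mapsto I\mathsf M$ is a bijection from two-sided ideals of $\mathcal U$ to submodules of $\mathsf M$.

**(P2)** [Vo, Ja] We have $I_y\subseteq I_x$ if and only if $x\le_Ly$.

**(P3)** [Du, Ja] Each left cell contains one involution $\sigma$. The module $\mathsf M/I_\sigma\mathsf M$ has socle $L(\sigma)$. Every composition factor of its quotient by the socle has annihilator strictly containing $I_\sigma$.

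**(P4)** [KL, Ge] We have $x\le_{LR}y$ if and only if $\operatorname{sh}(x)\trianglerighteq\operatorname{sh}(y)$. Elements of the same shape that are comparable under $\le_L$ lie in the same left cell. Multiplication by the longest element $w_0$ reverses both preorders and transposes shapes.

The next lemma is a standard positivity argument from Lusztig's theory of cells.

**Lemma 11.** *For each $y\in T$, there is an involution $\sigma$ of shape $\kappa$ with $I_y\subseteq I_\sigma$.*

*Proof.* Put $y'=yw_0$, and let $\mathcal C$ be the two-sided cell whose shape is the transpose of $\kappa$. Then $y'\le_{LR}\mathcal C$. By (P2)–(P4), it suffices to find $x'\in\mathcal C$ with $y'\le_Lx'$.

Let $(C_x)$ be the Kazhdan–Lusztig basis of $\mathbb C\mathfrak S_r$, with nonnegative structure constants. Let $B$ be the subquotient algebra with basis indexed by $\mathcal C$. It is a quotient of an ideal of a semisimple algebra, so it has a unit. Thus $BC_z\ne0$ for $z\in\mathcal C$.

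The element $C_z$ occurs in $hC_{y'}h'$ for some products $h,h'$ of basis elements. By positivity, $BhC_{y'}h'\ne0$, and hence $BC_{y'}\ne0$. So some $C_{x'}$ with $x'\in\mathcal C$ occurs in a left multiple of $C_{y'}$, as required. ∎

### 5.4. From ideals to submodules

**Lemma 12.** *There is an inclusion-reversing surjection $I\mapsto X(I)$ from two-sided ideals of $\mathcal U$ to submodules of $M_m(\mathbf s)$. The composition factors of $X(I)$ are obtained from those of $\mathsf M/I\mathsf M$ by replacing $L(y)$ with $V_m(\mathbf s_y^\dagger)$ if $y\in G$, and deleting it otherwise.*

*Proof.* Put $d=|\mathbf s|$ and $E=\mathbb C^r$. Let $\mathsf M'$ be the projective Verma module labelled by $(b_1,\dots,b_r)$. The Arakawa–Suzuki functor
$$F(X)=\operatorname{Hom}_{\mathfrak g}(\mathsf M',X\otimes E^{\otimes d})$$
is exact on category $\mathcal O$. It takes values in modules over the degenerate affine Hecke algebra $\mathbb H_d$. This action is generated by the permutations $s_{ij}$ and the Casimir operators $\Omega_{X,i}$ between $X$ and the copies of $E$.

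By [AS] and [Su, §3.2], $F(\mathsf M)$ is the standard module of $\mathbf s$. Since the $b_i$ are distinct, $F(L(y))$ is the simple head of the standard module of $\mathbf s_y$ for $y\in G$, and is zero otherwise.

Apply Lusztig's equivalence with affine Hecke modules [Lu], the Zelevinsky involution, duality, and (S3). The composite is a contravariant equivalence of the relevant blocks. It takes the standard module of $\mathbf t$ to $M_m(\mathbf t)$, and its head to $V_m(\mathbf t^\dagger)$. Define $X(I)$ to be the submodule corresponding to the quotient $F(\mathsf M/I\mathsf M)$.

Only surjectivity remains. By (P1), we must show that each $\mathbb H_d$-submodule $Y\subseteq F(\mathsf M)$ is $F(X')$ for some submodule $X'\subseteq\mathsf M$. We give a direct argument; compare [Fu].

Write $F=\operatorname{Hom}_{\mathfrak g}(P,-)$, where $P=\mathsf M'\otimes(E^*)^{\otimes d}$ is projective. The algebra $U(\mathfrak g)$ surjects onto the ad-finite linear endomorphisms of a Verma module [Ja]. Thus $\operatorname{End}_{\mathfrak g}(P)$ is a quotient of
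$$\big(U(\mathfrak g)\otimes\operatorname{End}((E^*)^{\otimes d})\big)^{\mathfrak g}.$$
Apply the first fundamental theorem of invariant theory to the associated graded algebra. It shows that this algebra is generated by the centre of $U(\mathfrak g)$, the permutations, and the Casimir operators between $U(\mathfrak g)$ and the copies of $E^*$.

On $F(X)$, these generators act as scalars, permutations, and the operators
$$-\Big(\Omega_{X,i}+\sum_{j\ne i}s_{ij}+r\Big),$$
respectively. Hence $Y$ is stable under $\operatorname{End}_{\mathfrak g}(P)$. Put $X'=\sum_{f\in Y}\operatorname{im}f$. Projectivity of $P$ gives $F(X')=Y$. ∎

### 5.5. Proof of Theorem 2(b)

Let $\sigma$ be an involution of shape $\kappa$. By (P2)–(P4), every composition factor $L(x)$ of $\mathsf M/I_\sigma\mathsf M$ above the socle has $\operatorname{sh}(x)$ strictly dominating $\kappa$. So $x\notin T$. Lemmas 10 and 12 give
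$$\tau X(I_\sigma)\cong V_n(\mathbf s_\sigma^\dagger)\ne0.$$
These simple submodules are pairwise non-isomorphic, since their labels are distinct and have the same content.

Conversely, let $A\subseteq M_n(\mathbf s)$ be simple. By Lemmas 6 and 12, $A=\tau X(I)$ for some $I$. Since $A\ne0$, the module $\mathsf M/I\mathsf M$ has a composition factor $L(y)$ with $y\in T$. By Lemma 11,
$$I\subseteq I_y\subseteq I_\sigma$$
for some involution $\sigma$ of shape $\kappa$. Thus $A\supseteq\tau X(I_\sigma)$, and equality holds.

Finally, the Robinson–Schensted correspondence identifies involutions of shape $\kappa$ with standard tableaux of that shape. ∎

## 6. The involution: proof of Theorem 3

Let $\mathcal R_n=\mathbb Z[e_{a,b}:b-a\le n]$, and grade $\mathcal R$ by $\deg e_{a,b}=b-a$. Since $D$ preserves degrees, it preserves $\mathcal R_n$.

By (3), the assignment $Z(\mathbf t)\mapsto[V_n(\mathbf t)]$ is a ring homomorphism. The Grothendieck ring in rank $n$ is a polynomial ring in the fundamental classes [FR], so we identify it with $\mathcal R_n$. Then $\Phi=D|_{\mathcal R_n}$. The homomorphism becomes the map $\pi_1:\mathcal R\to\mathcal R_n$ that sends variables of length $N$ to $1$ and longer variables to $0$. With $f=Z(\mathbf s)$, formula (2) reads
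$$D\pi_1f=\pi_1Df.\tag{7}$$

**Part (a).** If $n\ge\nu(\mathbf s)$, then $f$ and $Df$ lie in $\mathcal R_n$, and (7) holds.

For the examples, we use [BLM]: the product $Z(\mathbf x)\,DZ(\mathbf x')$ is a simple class if no segment of either multisegment begins where a segment of the other ends. Hence
$$\prod_{j=0}^k e_{4j,4j+3}\,D(e_{4j+2,4j+5})$$
equals $Z(\mathbf s)$ for some $\mathbf s$. It has support $[0,4k+5]$ and $\nu(\mathbf s)=3$.

**Part (b).** Let $\mathbf s$ be a snake. We first show that
$$\mathbf t\ge\mathbf s\quad\Longrightarrow\quad w(\mathbf t)\le w(\mathbf s).\tag{8}$$
We may assume $k=w(\mathbf t)\ge2$. Then there is an integer $c$ such that at least $k$ segments $[a,b]$ of $\mathbf t$ satisfy $b\ge c$ and $a\le c+k-2$. In other words, they meet the real interval $[c,c+k-2]$.

A move cannot increase the number of segments meeting a fixed interval. So at least $k$ segments of $\mathbf s$ meet this interval. Any $k$ of them form a snake of width $k$. This proves (8).

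Now assume $\ell(\mathbf s)\le n$ and (7). Let $\pi_0:\mathcal R\to\mathcal R_n$ send every variable of length greater than $n$ to zero. By the unitriangularity in (S1), its kernel is spanned by the $Z(\mathbf t)$ with $\ell(\mathbf t)>n$.

Taking the part of degree $|\mathbf s|$ in (7) gives $D\pi_0f=\pi_0Df$. The left side is nonzero, so $w(\mathbf s)\le n$ by Lemma 4.

The element $g=f-\pi_0f$ is a combination of classes $Z(\mathbf t)$ with $\mathbf t\ge\mathbf s$. Moreover
$$Dg=Df-\pi_0Df\in\ker\pi_0.$$
So each $\mathbf t$ occurring in $g$ has $w(\mathbf t)>n$. By (8), no such $\mathbf t$ exists. Thus $g=0$, which means $\nu(\mathbf s)\le n$.

It remains to compute $\nu(\mathbf s)$. By [LM, Theorem 1(ii)], $Z(\mathbf s)=\det(e_{a_i,b_j})$, where $e_{a,b}=0$ for $a>b$. Distinct nonzero terms of this determinant are distinct monomials. If $[a_i,b_j]$ is a connected component of the support, the cycle on $i,\dots,j$ gives a nonzero term containing
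$$e_{a_i,b_j}\prod_{l=i}^{j-1}e_{a_{l+1},b_l}.$$
Conversely, moves preserve the support, so every variable that occurs is indexed by a segment inside one component. ∎
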